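\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
{\Large\bf Static and Stable Solutions of the\\[1mm] Noncommutative Abelian-Higgs Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We study the second order static equations of the noncommutative Abelian-Higgs theory at the Bogomol'nyi coupling, with no symmetry ansatz and no expansion in the noncommutativity scale $\theta$. For $\theta v^2\le 1$ we prove that every finite energy solution is a BPS solution together with finitely many decoupled fluxons. This is a noncommutative form of Taubes' equivalence of the first and second order equations. Its range is sharp: for each $\theta v^2>1$ and each vortex number we construct infinitely many solutions that cannot be decomposed into fluxons and first order solutions. We then classify the linearly stable solutions for all $\theta$. For $\theta v^2\le1$ they are exactly the BPS solutions. For $\theta v^2>1$ they consist of fluxons on the vacuum or on an anti-self-dual background, subject to one eigenvalue inequality for each fluxon. In particular, linearly stable static vortex-antivortex configurations exist if and only if $\theta v^2>1$.
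\end{quote}

\section{Introduction}

Noncommutativity gives a field theory a length scale, and the scaling arguments that exclude solitons on the ordinary plane then lose their force. Scalar theories acquire solitons \cite{gms}. Pure $U(1)$ gauge theory acquires localized flux tubes, or fluxons \cite{poly}. In the latter theory the new solutions are completely known, since Gross and Nekrasov \cite{gn} showed that every static solution of finite energy is a vacuum with finitely many fluxons added.

The Abelian-Higgs theory at the Bogomol'nyi coupling is a more delicate case. On the ordinary plane Taubes \cite{taubes,jt} proved that every finite energy solution obeys the first order BPS equations, so that a vortex and an antivortex are never in equilibrium. His proof uses a scaling identity and the pointwise values of the fields, and neither is available once $\theta\neq0$. The noncommutative BPS equations were found in Ref.~\cite{jmw}, and Bak \cite{bak} showed that the fluxons survive as exact vortices, which are generally not BPS. Bak, Lee and Park \cite{blp} then identified the critical value $\theta v^2=1$, where $v$ is the Higgs expectation value. They showed that the exact vortices are unstable below it and stable above it. They also excluded self-dual vortices above it, within an ansatz and in perturbation theory.

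Later work has mostly concerned the BPS solutions and their moduli \cite{lms,tong,ht}. The second order equations were solved numerically in Ref.~\cite{lmrs}, for rotationally symmetric fields. As far as we know, two questions have remained open. The first is whether there are static solutions other than those built from BPS solutions and fluxons. The second is which of all the static solutions are stable. We answer them by proving the following statements.

\medskip\noindent
{\bf (A)} {\it For $\theta v^2\le1$, every static solution of finite energy is the direct sum of finitely many fluxons and a single self-dual or anti-self-dual solution.}

\medskip\noindent
{\bf (B)} {\it For each $\theta v^2>1$ and each vortex number, there are static solutions of arbitrarily large finite energy that are not direct sums of fluxons, self-dual solutions and anti-self-dual solutions.}

\medskip\noindent
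{\bf (C)} {\it For $\theta v^2\le1$, a static solution of finite energy is stable if and only if it is BPS. For $\theta v^2>1$, it is stable if and only if it is the direct sum of an anti-self-dual solution and finitely many fluxons, whose positions $z_j$ satisfy}
\begin{equation}
(c-z_j)^\dagger(c-z_j)+\theta v^2\,\phi^\dagger\phi\ \ge\ \frac{1+\theta v^2}{2}\,.
\label{criterion}
\end{equation}

\noindent
Here $c$ is the annihilation operator of the plane, $v\phi$ is the Higgs field, and positions are measured in units of $\sqrt{2\theta}$. The vacuum counts as both self-dual and anti-self-dual. Throughout, ``stable'' means that the second variation of the energy is nonnegative, so that there is no tachyon. Statement (C) extends the stability result of Ref.~\cite{blp} from one explicit family to all finite energy solutions.

The plan of the proof of (A), a maximum principle combined with a virial identity, is that of Taubes. The new ingredient is an operator virial identity with cubic correction terms, whose sign is controlled when $\theta v^2\le1$. The first step in (C) adapts the method of Bourguignon and Lawson \cite{bl}, which has been applied to the commutative Abelian-Higgs theory by Cheng \cite{cheng}; see also Ref.~\cite{badran} for stable solutions in four dimensions. Here that method leaves a class of solutions with no commutative counterpart, and these need a separate argument.

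Section 2 sets up the model and separates the fluxons from a general solution. We prove (A) in Section 3, (B) in Section 4 and (C) in Section 5. Section 6 summarizes the results. The operator calculus and the existence of symmetric antivortices are treated in two appendices.

\section{Static configurations and fluxons}

We use the conventions of Ref.~\cite{blp}. The coordinates obey $[x,y]=-i\theta$ with $\theta>0$, and $c=(x-iy)/\sqrt{2\theta}$ acts on the Fock space $\cH$. The gauge field is written as $A_x-iA_y=-i\sqrt{2/\theta}\,(c-K)$. Gauge transformations act by $K\to U^\dagger KU$ and $\phi\to U^\dagger\phi$. It is convenient to give the space on which $K$ and $U$ act its own name $\cG$, so that $\phi$ maps $\cH$ to $\cG$.

For an operator $T$ from one of these spaces to another we put
\begin{equation}
\nabla T=K_2T-TK_1\,,\qquad \nb T=K_2^\dagger T-TK_1^\dagger\,,
\end{equation}
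where $K_1$ belongs to the source and $K_2$ to the target, each being $K$ on $\cG$ and $c$ on $\cH$. Both operations obey the Leibniz rule, and $(\nabla T)^\dagger=-\nb(T^\dagger)$. Define
\begin{equation}
\tau=\theta v^2,\quad b=\theta B=1-[K,K^\dagger],\quad w=1-\phi\phi^\dagger,\quad
\alpha=\nabla\phi,\quad\beta=\nb\phi\,.
\end{equation}
At the Bogomol'nyi coupling ($\lambda=1$ in Ref.~\cite{blp}) the static energy is $\pi E/(g^2\theta)$, with
\begin{equation}
E=\|b\|^2+\tau^2\|w\|^2+2\tau\bigl(\|\alpha\|^2+\|\beta\|^2\bigr).
\label{energy}
\end{equation}
For operators, $\la S,T\ra=\tr S^\dagger T$ and $\|T\|$ is the Hilbert-Schmidt norm.

By a {\it configuration} we mean the following. The operator $K$ is closed and densely defined, $K$ and $K^\dagger$ have the same domain $\cD$, and
\[
\|K^\dagger u\|^2-\|Ku\|^2=\la u,(1-b)u\ra\qquad(u\in\cD).
\]
The operator $\phi$ is bounded, and $b,w,\alpha,\beta$ are Hilbert-Schmidt. This includes every field of finite energy whose gauge potential is bounded in some gauge. No further decay is assumed. In the physical theory $\cG$ is infinite dimensional, and this is understood in (A)--(C). Finite dimensional $\cG$ will occur for blocks of a solution.

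We need four facts, which are proved in Appendix A. An operator is called {\it elementary} if it is a finite sum of terms $|u\ra\la u'|$, with $u$ and $u'$ in the domains of $K_2$ and $K_1$.

\begin{itemize}
\item[(T1)] If $T$ and one of $\nabla T,\nb T$ are Hilbert-Schmidt, so is the other. Such operators form a Hilbert space $W$, with squared norm $\|T\|^2+\|\nabla T\|^2$. The elementary operators are dense in $W$, and $\la S,\nabla T\ra=\la\nb S,T\ra$ on $W$. For $\psi\in W$ mapping $\cH$ to $\cG$,
\begin{equation}
\la\nabla\psi,\alpha\ra-\la\nb\psi,\beta\ra=\la\psi,b\phi\ra\,.
\label{weitz}
\end{equation}
If $T$ and $\nabla T$ are trace class operators on $\cG$, then $\tr\nabla T=0$, and likewise for $\nb$.

\item[(T2)] If $T=T^\dagger\in W$ and $f$ is smooth, then $f(T)$ preserves the domain and $\nabla f(T)$ is Hilbert-Schmidt. It vanishes if $\nabla T=0$. Eigenvectors of $T$ with nonzero eigenvalue lie in the domain.

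\item[(T3)] The vortex number
\begin{equation}
m=\|\alpha\|^2-\|\beta\|^2+\tr bw
\label{number}
\end{equation}
is unchanged by $(K,\phi)\to(K+a,\phi+\psi)$ with $a,\psi\in W$.

\item[(T4)] If $\dim\cG=\infty$, then $1-\phi^\dagger\phi\in W$. In particular $\ker\phi$ is finite dimensional and lies in $\dom c$. Moreover $m=\dim\ker\phi^\dagger-\dim\ker\phi$.
\end{itemize}
The agreement of the flux with this index was noted for the exact vortices in Ref.~\cite{bak}.

With
\begin{equation}
p=\tau w-b\,,\qquad q=\tau w+b\,,
\end{equation}
the energy takes the two Bogomol'nyi forms \cite{jmw}
\begin{equation}
E=\|p\|^2+4\tau\|\beta\|^2+2\tau m=\|q\|^2+4\tau\|\alpha\|^2-2\tau m\,.
\label{bog}
\end{equation}
A configuration is self-dual if $p=0$ and $\beta=0$, and anti-self-dual if $q=0$ and $\alpha=0$. In either case it is called BPS.

A {\it solution} is a configuration at which $E$ is stationary under variations $a,\psi\in W$. To first order $\delta b=\nb a+(\nb a)^\dagger$, $\delta\alpha=\nabla\psi+a\phi$ and $\delta\beta=\nb\psi+a^\dagger\phi$. The field equations are therefore
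\begin{equation}
\nabla b+\tau(\alpha\phi^\dagger+\phi\beta^\dagger)=0\,,\qquad
\nb\alpha+\nabla\beta-\tau w\phi=0\,.
\label{eom}
\end{equation}
Using (\ref{weitz}) and $\nabla w=\phi\beta^\dagger-\alpha\phi^\dagger$, they become
\begin{equation}
2\nabla\beta=p\phi\,,\quad \nabla p=2\tau\phi\beta^\dagger\,,\qquad
2\nb\alpha=q\phi\,,\quad \nabla q=-2\tau\alpha\phi^\dagger\,.
\label{first}
\end{equation}
Thus $p,q,\alpha,\beta\in W$ for any solution.

Suppose that $\cG=\cG_1\oplus\cG_2$ and $K$ is block diagonal, and let $\phi_i:\cH\to\cG_i$ be the components of $\phi$. We speak of a {\it direct sum} if $\phi_1\phi_2^\dagger=0$. Then $b,w,p,q$ are block diagonal, and $E$ and $m$ are additive. By (\ref{eom}), the blocks of a solution are solutions. Conversely, a direct sum of solutions is a solution if
\begin{equation}
\phi_1c\,\phi_2^\dagger=\phi_1c^\dagger\phi_2^\dagger=0\,.
\label{decouple}
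\end{equation}

A {\it fluxon} at $z\in\mathbb C$ is the block $\cG=\mathbb C$, $K=z$, $\phi=0$. It has
\[
p=\tau-1,\qquad q=\tau+1,\qquad m=1,\qquad E=1+\tau^2,
\]
and it can be added to any solution. The exact vortices of Refs.~\cite{bak,blp} are fluxons added to the vacuum $K=c$, $\phi=1$.

Given a solution, let $\cG_0$ be the largest subspace of $\ker\phi^\dagger\cap\cD$ that is invariant under $K$ and $K^\dagger$. It is finite dimensional because $w$ is compact, and it splits off as a block. On this block (\ref{eom}) says that $K$ commutes with $h=[K,K^\dagger]$. Hence $\tr h^2=\tr K^\dagger[h,K]=0$ there, so $K$ is normal and the block is a sum of fluxons. We call the complementary block the {\it core}. A solution with $\cG_0=0$ is called {\it fluxon-free}, and the core is such a solution.

\section{All static solutions for $\theta v^2\le1$}

In this section the solution is fluxon-free. The parameter $\tau$ is arbitrary except where we say otherwise.

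We first show that $p$ and $q$ are nonnegative. Equations (\ref{first}) give
\[
\nb\nabla p=2\tau\beta\beta^\dagger-\tau\phi\phi^\dagger p\,,\qquad
\nb\nabla q=2\tau\alpha\alpha^\dagger-\tau q\phi\phi^\dagger\,.
\]
Introduce on $\cD$ the closed nonnegative form
\[
\Lambda(u,u')=\la Ku,Ku'\ra+\la K^\dagger u,K^\dagger u'\ra+\tau\la\phi^\dagger u,\phi^\dagger u'\ra\,.
\]
The real part of the expectation value of the first equation in $u\in\cD$ reads
\begin{equation}
\re\Lambda(u,pu)=\la Ku,pKu\ra+\la K^\dagger u,pK^\dagger u\ra+2\tau\|\beta^\dagger u\|^2 .
\label{maxp}
\end{equation}
The same identity holds with $(q,\alpha)$ in place of $(p,\beta)$.

If the compact operator $p$ is not nonnegative, it has a lowest eigenvalue $\nu<0$. The eigenspace $V$ lies in $\cD$ by (T2). For $u\in V$, (\ref{maxp}) becomes
\[
0=\la Ku,(p-\nu)Ku\ra+\la K^\dagger u,(p-\nu)K^\dagger u\ra+2\tau\|\beta^\dagger u\|^2+\tau|\nu|\,\|\phi^\dagger u\|^2 .
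\]
All four terms are nonnegative, so all vanish. Then $V$ is invariant under $K$ and $K^\dagger$, and $\phi^\dagger V=0$. This contradicts $\cG_0=0$. The same argument applies to $q$, and hence
\begin{equation}
p\ge0\,,\qquad q\ge0\,.
\label{positive}
\end{equation}

The identity (\ref{maxp}) also controls the kernels. Let $L$ be the self-adjoint operator of the form $\Lambda$, and put $u_t=e^{-tL}u$. By (\ref{maxp}) and (\ref{positive}), $\la u_t,pu_t\ra$ is nonincreasing in $t$. Thus $e^{-tL}$ preserves $\ker p$. The projection onto $\ker p$ therefore commutes with $L$ and preserves $\cD=\dom L^{1/2}$. For $u\in\ker p\cap\cD$ the left side of (\ref{maxp}) is zero, so $Ku$ and $K^\dagger u$ lie in $\ker p$, and $\beta^\dagger u=0$. Treating $q$ in the same way, we obtain
\begin{equation}
\ker p\ \text{and}\ \ker q\ \text{reduce}\ K,\qquad
\beta^\dagger\ker p=0,\qquad\alpha^\dagger\ker q=0\,.
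\label{kernels}
\end{equation}

Next we derive the virial identity. Equations (\ref{first}) imply the conservation law
\begin{equation}
\nabla(qp)=2\tau\,(q\phi\beta^\dagger-\alpha\phi^\dagger p)=4\tau\,\nb(\alpha\beta^\dagger)\,,
\label{conserve}
\end{equation}
in which every term is trace class. We wish to multiply it by the covariant coordinate $K^\dagger$ and take the trace. Since $K^\dagger$ is unbounded, we use instead
\[
Y=K^\dagger(1+\epsilon KK^\dagger)^{-1}.
\]
Appendix A shows that, as $\epsilon\to0$, the operators $\nabla Y$ and $\nb Y$ stay bounded and tend strongly to $1-b$ and $0$. By (T1) and (\ref{conserve}),
\[
\tr\,(\nabla Y)\,qp=4\tau\tr\,(\nb Y)\,\alpha\beta^\dagger .
\]
In the limit, $\tr\,(1-b)qp=0$. Since $2b=q-p$, this is
\begin{equation}
\tr\bigl[\,p\,q(2-q)\bigr]+\tr\,(pqp)=0\,.
\label{virial}
\end{equation}
The quadratic term is the one in Taubes' scaling identity. The cubic terms appear because the covariant coordinates have commutator $1-b$.

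This is where the critical value enters. By (\ref{positive}), $0\le q\le p+q=2\tau w\le2\tau$. If $\tau\le1$, then $q(2-q)\ge0$ and both terms of (\ref{virial}) are nonnegative. The second term is $\|q^{1/2}p\|^2$, so
\begin{equation}
qp=0\qquad\text{for }\tau\le1\,.
\label{pq}
\end{equation}

It remains to describe the fluxon-free solutions with $qp=0$, and we do this for any $\tau$. Put $\cG_+=\ker p$ and $\cG_-=\cG_+^\perp$, so that $\cG_-\subset\ker q$. Both $p$ and $q$ are block diagonal, hence so is $w$, and $\phi_+\phi_-^\dagger=0$. By (\ref{kernels}), the solution is the direct sum of a self-dual block on $\cG_+$ and an anti-self-dual block on $\cG_-$. The commutator $[K,K^\dagger]$ equals
\begin{equation}
1-\tau+\tau\phi_+\phi_+^\dagger\ \ \text{on }\cG_+\,,\qquad 1+p/2\ \ \text{on }\cG_-\,.
\label{blocks}
\end{equation}

Suppose that both blocks are nonzero. A commutator of matrices is traceless, so $\cG_-$ is infinite dimensional. By (T4), $\ker\phi_-$ is finite dimensional. It contains $\ran\phi_+^\dagger$, and $\ker\phi_+^\dagger$ is finite dimensional as well, so $\dim\cG_+<\infty$. The trace of (\ref{blocks}) gives $\tau\|\phi_+\|^2=(\tau-1)\dim\cG_+$. Since the solution is fluxon-free, $\phi_+\ne0$, and therefore $\tau>1$.

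A fluxon-free solution with $qp=0$ is thus of one of three types:
\begin{itemize}
\item[(i)] it is self-dual;
\item[(ii)] it is anti-self-dual, and $w$ is injective;
\item[(iii)] $\tau>1$, and it is the direct sum of a finite dimensional self-dual block with $\phi_+\neq0$ and an infinite dimensional anti-self-dual block.
\end{itemize}
Applied to the core, this and (\ref{pq}) prove (A). In particular, for $\tau\le1$ a solution with $n$ fluxons has energy $E=n(1+\tau^2)+2\tau|m-n|$.

We close this section with three properties that will be used in Section 5.

\medskip\noindent
(P1) {\it If $[K,K^\dagger]\ge\delta>0$ on $\cG\neq0$, then $K^\dagger$ has no eigenvector, and $K-z$ is onto with nonzero kernel for every $z$.}

Indeed $\|(K-z)^\dagger u\|^2\ge\|(K-z)u\|^2+\delta\|u\|^2$, which gives the first claim and surjectivity. If $K-z$ were also injective, $(K-z)(K-z)^\dagger$ and $(K-z)^\dagger(K-z)$ would be unitarily equivalent. But the bottoms of their spectra differ by at least $\delta$.

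\medskip\noindent
(P2) {\it An anti-self-dual solution has $w\ge0$ and $[K,K^\dagger]\ge1$. The operator $\phi\phi^\dagger$ is invertible, and $\ker\phi$ is invariant under $c$. Unless the solution is the vacuum, $w$ is injective.}

Since $q=0$ there are no fluxons, and the first claims follow from (\ref{positive}). The finite dimensional space $\ker\phi^\dagger\subset\cD$ is invariant under $K^\dagger$, because $\phi^\dagger K^\dagger=c^\dagger\phi^\dagger$. It vanishes by (P1), so $\phi\phi^\dagger=1-w$ is invertible. The relation $\phi c=K\phi$ gives the invariance of $\ker\phi$. Type (iii) is impossible, since $p=q=0$ would give $[K,K^\dagger]=1$ on the finite block. Type (i) means $E=0$ and $m=0$. Then $\phi$ is unitary by (T4), and we have the vacuum up to gauge. Otherwise the type is (ii).

\medskip\noindent
(P3) {\it For $\tau\ge1$, the only fluxon-free self-dual solution with $\dim\cG=\infty$ is the vacuum.}

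Now $\ker\phi^\dagger$ is invariant under $K$. If $\Pi$ projects onto it, then
\[
(1-\tau)\tr\Pi=\|K^\dagger\Pi\|^2-\|K\Pi\|^2=\|(1-\Pi)K^\dagger\Pi\|^2 .
\]
For $\tau>1$ this forces $\Pi=0$. For $\tau=1$ it makes $\ker\phi^\dagger$ invariant under $K^\dagger$ too, so again $\Pi=0$. Then $m\le0$ by (T4), and $E=2\tau m$ must vanish.

\medskip
A fluxon is self-dual only at $\tau=1$. So (P3) also confirms, with no ansatz, the absence of self-dual vortices for $\theta v^2>1$ found in Ref.~\cite{blp}.

\section{New solutions for $\theta v^2>1$}

Solutions of type (iii) appear as soon as $\tau$ exceeds one. Appendix B shows that for all $\tau>0$ and $M\ge1$ there is an anti-self-dual solution whose $\ker\phi$ is spanned by $|0\ra,\dots,|M-1\ra$. We call it the symmetric $M$-antivortex. The block
\[
\cG=\mathbb C\,,\qquad K=0\,,\qquad \phi=\sqrt{1-1/\tau}\ \la0|
\]
is self-dual, and it satisfies (\ref{decouple}) together with the symmetric $M$-antivortex for any $M\ge2$. The sum is a fluxon-free solution with $m=1-M$ and $E=2\tau(M+1)$, which is not BPS. A similar block occurs in Bak's false vacuum bubbles \cite{bak}, for a different potential. Superposing orthogonal blocks is also the source of non-BPS solutions in noncommutative sigma models \cite{finy,dlp}.

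To prove (B) we need a block that does not satisfy first order equations at all. Let $\cG=\mathbb C^k$ have orthonormal basis $e_1,\dots,e_k$, and take
\begin{equation}
\phi=\sum_{n=1}^kf_n\,|e_n\ra\la n|\,,\qquad K=\sum_{n=2}^k\kappa_n\,|e_{n-1}\ra\la e_n|\,,
\label{chain}
\end{equation}
with real coefficients. Setting $f_0=f_{k+1}=\kappa_1=\kappa_{k+1}=0$, we have
\begin{align}
E={}&\sum_{n=1}^k\Bigl[(1-\kappa_{n+1}^2+\kappa_n^2)^2+\tau^2(1-f_n^2)^2\Bigr]\nonumber\\
&+2\tau\sum_{n=1}^{k+1}\Bigl[(\kappa_nf_n-\sqrt n\,f_{n-1})^2+(\kappa_nf_{n-1}-\sqrt n\,f_n)^2\Bigr].
\label{chainE}
\end{align}
The first sum tends to infinity with the coefficients, so $E$ attains a minimum. The left sides of (\ref{eom}) have the same form as $K$ and $\phi$ in (\ref{chain}), again with real coefficients. They are therefore admissible variations, and the minimizer solves the full equations.

We claim that the minimizer has $\phi\ne0$ for a suitable $k$. If $\phi=0$, then $\tr b=k$ gives $E\ge k(1+\tau^2)$. For a trial configuration take an integer $l\ge2$, put $N=l^2$ and $k=N^2+N-1$, and choose
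\begin{align*}
\kappa_n^2&=n\quad(2\le n\le N), &\kappa_{N+j}^2&=N-j/N\quad(0\le j\le N^2),\\
f_n&=\min\{1,(N-n)/l\}\quad(1\le n\le N), &f_n&=0\quad(n\ge N).
\end{align*}
Then $\|b\|^2=1+(N+1)^2$ and $\|w\|^2\le N^2+l$. The second sum in (\ref{chainE}) is at most $1+2l$. Hence
\[
E\le k(1+\tau^2)-(\tau^2-1)\,l^2+O(l)\,,
\]
which proves the claim for any $\tau>1$ once $l$ is large.

Now add to this minimizer a symmetric $M$-antivortex with $M\ge k+2$, and $n$ fluxons. Condition (\ref{decouple}) holds, so the sum is a solution. Its vortex number is $k-M+n$ and its energy exceeds $2\tau M$. Any given vortex number is obtained with arbitrarily large $M$.

This solution has $\phi|0\ra=0$. It also has $\alpha\neq0$, since $\alpha=0$ and $f_{k+1}=0$ would give $f_k=\dots=f_1=0$. Suppose it were a direct sum of fluxons and BPS blocks. On a self-dual block, $\phi_+c^{\dagger j}|0\ra=K^{\dagger j}\phi_+|0\ra=0$ for all $j$, so $\phi_+=0$. Then $\alpha$ would vanish on every block, which is a contradiction. This proves (B).

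\section{Fluctuations around a general solution}

For $\sigma=(a,\psi)$ with $a,\psi\in W$, let $Q(\sigma)$ be the coefficient of $t^2$ in $E(K+ta,\phi+t\psi)$. Stability means $Q\ge0$. The second form in (\ref{bog}) and (T3) give
\begin{equation}
Q=\|Z+Z^\dagger\|^2+4\tau\|\nabla\psi+a\phi\|^2
-2\tr q\bigl(\tau\psi\psi^\dagger+[a,a^\dagger]\bigr)+8\tau\re\la\alpha,a\psi\ra\,,
\label{hess}
\end{equation}
where $Z=\nb a-\tau\psi\phi^\dagger$. Our test fluctuations will satisfy
\begin{equation}
\nb a=\tau\psi\phi^\dagger\,,\qquad\nabla\psi+a\phi=0\,.
\label{dirac}
\end{equation}
If $Q\ge0$ and $Q(\sigma)=0$, the term of $Q(\sigma+\sigma')$ linear in $\sigma'$ must vanish. For $\sigma$ obeying (\ref{dirac}) and $\sigma'=(a',0)$, this term is $-4\re\tr q[a',a^\dagger]+8\tau\re\la\alpha,a'\psi\ra$. Since $a'$ is arbitrary, a stable solution has
\begin{equation}
[a^\dagger,q]=2\tau\,\psi\alpha^\dagger\qquad\text{whenever (\ref{dirac}) holds and }Q(\sigma)=0\,.
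\label{null}
\end{equation}

The core of a stable solution is stable, so we begin with a stable fluxon-free solution. We first show that $qp=0$. By (\ref{first}), the fluctuation $\sigma_\xi=(\xi p,-2\xi\beta)$ satisfies (\ref{dirac}) for every phase $\xi$, and
\[
Q(\sigma_\xi)=-8\tau\tr q\beta\beta^\dagger-16\tau\re\bigl(\xi^2\la\alpha,p\beta\ra\bigr).
\]
Thus $Q(\sigma_1)+Q(\sigma_i)=-16\tau\|q^{1/2}\beta\|^2$, where we used (\ref{positive}). Stability forces $q\beta=0$ and $Q(\sigma_1)=Q(\sigma_i)=0$. For $\xi=1$ and $\xi=i$, (\ref{null}) reads $\pm[p,q]=-4\tau\beta\alpha^\dagger$. Hence
\[
[p,q]=0\,,\qquad\alpha\beta^\dagger=0\,.
\]
By (\ref{conserve}), the compact self-adjoint operator $qp$ satisfies $\nabla(qp)=0$.

Let $\Pi$ project onto an eigenspace of $qp$ with nonzero eigenvalue. By (T2) it commutes with $K$ and $K^\dagger$. It also commutes with $p$ and $q$, which are invertible on its range. So $q\beta=0$ gives $\Pi\beta=0$, and then $\Pi p\phi=2\nabla(\Pi\beta)=0$ gives $\Pi\phi=0$. As there are no fluxons, $\Pi=0$. Therefore $qp=0$, and the solution is of type (i), (ii) or (iii).

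We next show that type (iii) is always unstable. The idea is to find a zero mode of the antivortex which costs no energy at second order, but which spoils the decoupling of the two blocks. Put
\[
V=\ran\phi_+^\dagger\,,\qquad\cN=\ker\phi_-\,.
\]
These are finite dimensional subspaces of $\dom c$, both are invariant under $c$, and $0\ne V\subset\cN$. Since $\nabla q$ is block diagonal, (\ref{first}) gives $\phi_-\alpha^\dagger=0$, that is, $\ran\alpha^\dagger\subset\cN$. On $\cG_+$ we have $\alpha^\dagger=\phi_+^\dagger K^\dagger-c^\dagger\phi_+^\dagger$. The operator $c^\dagger$ has no eigenvector, so it does not preserve $V$. Hence there is a vector $y_0\in\ran\alpha^\dagger\subset\cN$ that is not in $V$.

Decompose the action of $c$ on $\cN/V$ into Jordan blocks, and choose a block in which $y_0$ has a nonzero component. By (P1), the operator $K$ on $\cG_-$ has Jordan chains of every length and every eigenvalue. Map the chosen block isomorphically onto such a chain, and map the other blocks to zero. Extending by zero on $\cN^\perp$, we obtain an elementary operator $\psi_0:\cH\to\cG_-$ with
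\[
\psi_0\phi_+^\dagger=0\,,\qquad\psi_0\alpha^\dagger\ne0\,,\qquad(\nabla\psi_0)\,\cN=0\,.
\]
The last property means that $\nabla\psi_0+a_0\phi_-=0$, where $a_0=-(\nabla\psi_0)\phi_-^\dagger(\phi_-\phi_-^\dagger)^{-1}$. For $\chi\in W$ acting on $\cG_-$, set
\[
a=a_0-\nabla\chi\,,\qquad\psi=\psi_0+\chi\phi_-\,.
\]
Every such pair satisfies $\nabla\psi+a\phi=0$, $\psi\phi_+^\dagger=0$ and $\psi\alpha^\dagger=\psi_0\alpha^\dagger$.

Because $\phi_-\phi_-^\dagger$ is invertible, $\|a\|^2+\tau\|\psi\|^2$ is a coercive quadratic function of $\chi\in W$, and it attains its minimum. At the minimum $\nb a=\tau\psi\phi_-^\dagger$. Thus $a\in W$ and (\ref{dirac}) holds. Now $q$ and $\alpha^\dagger$ vanish on $\cG_-$, so $Q(a,\psi)=0$ and $[a^\dagger,q]=0$. Since $\psi\alpha^\dagger\neq0$, this contradicts (\ref{null}). We conclude that {\it the core of a stable solution is BPS, for every $\tau$.}

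BPS solutions are stable by (\ref{bog}). It remains to decide when fluxons can be added to a BPS core. Suppose first that the core is self-dual and is not the vacuum. Then $\tau<1$ by (P3), and $[K,K^\dagger]\ge1-\tau$ on the core. Let $e$ be the unit vector of a fluxon at $z$. By (P1) the core contains a unit vector $u$ with $Ku=zu$. The fluctuation $a=|e\ra\la u|$, $\psi=0$ has $\nb a=0$ and $a^\dagger\phi=0$. It keeps $\beta=0$ and changes $p$ only by $t^2(|e\ra\la e|-|u\ra\la u|)$. The first form in (\ref{bog}) gives $Q=2(\tau-1)<0$, so the solution is unstable.

Suppose finally that the core is anti-self-dual, possibly the vacuum, with fluxons $e_j$ at $z_j$. Then $\alpha=0$, and $q$ is $1+\tau$ times the projection onto $\cG_0$. A general fluctuation is
\[
a=a_{\rm d}+\sum_j\bigl(|e_j\ra\la u_j|+|s_j\ra\la e_j|\bigr)\,,\qquad
\psi=\psi_{\rm d}+\sum_j|e_j\ra\la y_j|\,.
\]
Here $a_{\rm d}$ is block diagonal with respect to $\cG_0$ and the core, $\psi_{\rm d}$ maps into the core, $u_j,s_j\in\cD$ lie in the core, and $y_j\in\dom c$. In (\ref{hess}) the parts $a_{\rm d},\psi_{\rm d}$ decouple. They contribute only squares, because a commutator on $\cG_0$ is traceless. From now on $\cG,K,\phi$ refer to the core. The rest of $Q$ is $2\sum_jQ_{z_j}(u_j,s_j,y_j)$, where
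\begin{align}
Q_z={}&\|K_z^\dagger s-K_zu-\tau\phi y\|^2+2\tau\|\phi^\dagger u-c_z^\dagger y\|^2\nonumber\\
&+(1+\tau)\bigl(\|s\|^2-\|u\|^2-\tau\|y\|^2\bigr),
\label{Qz}
\end{align}
with $K_z=K-z$ and $c_z=c-z$. Stability is equivalent to $Q_{z_j}\ge0$ for each $j$.

This form can be analyzed without knowing the core explicitly. Define closed operators $d_0:\cG\to\cG\oplus\cH$ and $d_1:\cG\oplus\cH\to\cH$ by
\[
d_0r=(K_z^\dagger r,\ \sqrt\tau\,\phi^\dagger r)\,,\qquad
d_1(u,\eta)=\sqrt\tau\,\phi^\dagger u-c_z^\dagger\eta\,.
\]
With the anti-self-dual equations one finds
\begin{equation}
d_1d_0=0\,,\qquad d_0^\dagger d_0=K_z^\dagger K_z+1+\tau\,,\qquad
d_1d_1^\dagger=c_z^\dagger c_z+\tau\phi^\dagger\phi\,.
\label{complex}
\end{equation}
In particular $\ran d_0$ is closed. Let $P$ project onto it. Put $X=(u,\sqrt\tau\,y)$ and $F=d_0^\dagger X=K_zu+\tau\phi y$. Completing the square in $s$ gives
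\begin{align*}
\min_s\bigl(\|K_z^\dagger s-F\|^2+(1+\tau)\|s\|^2\bigr)
&=(1+\tau)\la F,(K_z^\dagger K_z+1+\tau)^{-1}F\ra\\
&=(1+\tau)\|PX\|^2 ,
\end{align*}
and therefore
\[
\min_sQ_z=2\|d_1X\|^2-(1+\tau)\|(1-P)X\|^2 .
\]
This expression is continuous in $u$, so $X$ may range over all of $\dom d_1$. Hence $Q_z\ge0$ if and only if $\ker d_1=\ran d_0$ and the nonzero spectrum of $d_1^\dagger d_1$ is at least $(1+\tau)/2$.

The first condition is equivalent to $\ker d_1^\dagger=0$. To see this, let $\cN=\ker\phi$, and note that $\phi^\dagger$ is a bijection from $\cG$ onto $\cN^\perp$. Send $(u,\eta)\in\ker d_1$ to the component of $\eta$ in $\cN$. The image is the orthogonal complement of $c_z\cN$ in $\cN$. If the component vanishes, then $\eta=\sqrt\tau\,\phi^\dagger r$ with $r=\tau^{-1/2}(\phi\phi^\dagger)^{-1}\phi\eta$. This $r$ lies in $\cD$ by (T2), and $(u,\eta)=d_0r$. Thus $\ker d_1/\ran d_0$ is the cokernel of the finite matrix $c_z|_\cN$, while $\ker d_1^\dagger$ is its kernel. The two have the same dimension.

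The nonzero spectra of $d_1^\dagger d_1$ and $d_1d_1^\dagger$ coincide. So $Q_z\ge0$ if and only if
\begin{equation}
\mu(z)\equiv\min\operatorname{spec}\bigl(c_z^\dagger c_z+\tau\phi^\dagger\phi\bigr)\ \ge\ \frac{1+\tau}2\,,
\label{mu}
\end{equation}
which is (\ref{criterion}).

The normalized coherent state $|z\ra$ gives $\mu(z)\le\tau\la z|\phi^\dagger\phi|z\ra\le\tau$. Equality in the last step implies $w\phi|z\ra=0$ with $\phi|z\ra\neq0$, which by (P2) occurs only in the vacuum. Thus (\ref{mu}) always fails for $\tau<1$. For $\tau=1$ it holds only over the vacuum, and there the fluxons are self-dual. This completes the proof of (C).

Over the vacuum $\mu=\tau$, so (\ref{mu}) reduces to the condition $\theta v^2\ge1$ of Ref.~\cite{blp}. Over an antivortex it restricts the position of the fluxon. The antivortex positions are the eigenvalues $\zeta$ of $c$ on $\ker\phi$ \cite{tong}, and the corresponding eigenvectors give $\mu(z)\le|z-\zeta|^2$. In physical units, a fluxon is therefore unstable if it is closer than
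\[
\sqrt{\theta\,(1+\theta v^2)}
\]
to any antivortex.

On the other hand, $\mu(z)\to\tau$ as $|z|\to\infty$. Indeed, after a translation the operator in (\ref{mu}) is $c^\dagger c+\tau-\tau C_z$. Here $C_z$ is a translate of the compact operator $1-\phi^\dagger\phi$, and it tends strongly to zero. Since $(c^\dagger c+1)^{-1/2}$ is compact, for any $\epsilon>0$ we have $C_z\le\epsilon(c^\dagger c+1)$ at large $|z|$. For $\tau\epsilon\le1$ this gives $\mu(z)\ge\tau(1-\epsilon)$. So for $\tau>1$, any number of fluxons placed far enough from any antivortex, such as those of Appendix B, form a stable solution.

\section{Conclusions}

We have determined the structure of all finite energy static solutions for $\theta v^2\le1$, and of all stable ones for every $\theta$. The results are collected in the following table.

\begin{center}
\begin{tabular}{|l|p{5.2cm}|p{6.4cm}|}
\hline
 & Static solutions & Stable solutions\\
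\hline
$\theta v^2<1$ & a BPS solution plus fluxons & the BPS solutions\\
\hline
$\theta v^2=1$ & an anti-self-dual solution plus fluxons & the anti-self-dual solutions and the exact vortices\\
\hline
$\theta v^2>1$ & as in the line above, and infinitely many others & an anti-self-dual solution plus fluxons obeying (\ref{criterion})\\
\hline
\end{tabular}
\end{center}

The critical value of Ref.~\cite{blp} thus has two further meanings. It is the exact limit of validity of Taubes' equivalence theorem, once fluxons are allowed for. It is also the point beyond which vortices and antivortices can rest together with no tachyon.

Several questions are not settled here. We have not classified the unstable solutions for $\theta v^2>1$. Our stability results concern the second variation, and not the nonlinear time evolution. Finally, (\ref{first}) is special to the Bogomol'nyi coupling, so other values of the Higgs coupling will need different arguments.

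\appendix
\numberwithin{equation}{section}

\section{Operator calculus and the vortex number}

For bounded $T$ and $X$, the statement $\nabla T=X$ means that $\la\nb S,T\ra=\la S,X\ra$ for all elementary $S$. Equivalently, $T$ maps $\dom K_1$ into $\dom K_2$ and $K_2T-TK_1=X$ there. The same applies to $\nb$. The first form is preserved under limits, and the second gives the Leibniz rule.

\medskip\noindent{\it Regularization.} Put $h=1-b$. The forms of $KK^\dagger$ and $K^\dagger K$ have the same domain and differ by the bounded operator $h$. Hence the resolvents
\[
R=(1+\epsilon KK^\dagger)^{-1},\qquad R'=(1+\epsilon K^\dagger K)^{-1}
\]
satisfy $R'-R=\epsilon RhR'$. Both tend strongly to $1$ as $\epsilon\to0$. On $\cD$ we have $RK=KR'$ and $Y=K^\dagger R=R'K^\dagger$. It follows that, on $\cD$,
\begin{align}
\nb R&=(R'-R)K^\dagger=\epsilon RhY\,,\nonumber\\
\nb Y&=K^\dagger(R'-R)K^\dagger=\epsilon YhY\,,\\
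\nabla Y&=KK^\dagger R-K^\dagger KR'=RhR'\,.\nonumber
\end{align}
The operator norm of $\sqrt\epsilon\,Y$ is at most $1/2$, and $\sqrt\epsilon\,Yu\to0$ for $u\in\cD$. So $\sqrt\epsilon\,Y\to0$ strongly. This gives the limits used in Section 3. It also shows that $\nb R$ and $\nabla R$ tend to zero in operator norm.

\medskip\noindent{\it Proof of (T1).} Let $T$ and $\nabla T$ be both Hilbert-Schmidt or both trace class. By the Leibniz rule, $R_2TR_1\to T$ and $\nabla(R_2TR_1)\to\nabla T$ in the corresponding norm. At fixed $\epsilon$ the operators $K_2R_2$ and $R_1K_1$ are bounded, so we may replace $T$ in $R_2TR_1$ by a finite rank approximation. This yields elementary $T_j$ with $T_j\to T$ and $\nabla T_j\to\nabla T$. Since $\tr\nabla T_j=0$ for elementary operators on $\cG$, the claim about traces follows.

Next let $S=|u\ra\la u'|$ be elementary, and let $T$ be bounded with bounded derivatives. Then
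\begin{align*}
\la\nabla S,\nabla T\ra={}&\la K_2u,K_2Tu'\ra+\la K_1^\dagger T^\dagger u,K_1^\dagger u'\ra\\
&-\la K_2u,TK_1u'\ra-\la K_2^\dagger u,TK_1^\dagger u'\ra\,.
\end{align*}
This is the formula behind (\ref{maxp}). Subtracting the same formula with $K_i$ and $K_i^\dagger$ exchanged gives
\begin{equation}
\la\nabla S,\nabla T\ra-\la\nb S,\nb T\ra=\la S,b_2T-Tb_1\ra\,,
\label{weitz2}
\end{equation}
where $b_i=1-[K_i,K_i^\dagger]$. With $S=T=T_j-T_l$, this shows that $\nb T_j$ is a Cauchy sequence in the Hilbert-Schmidt norm. Its limit is $\nb T$. Taking adjoints exchanges the roles of $\nabla$ and $\nb$. By density, integration by parts holds on $W$, and (\ref{weitz2}) extends to $S\in W$ whenever the derivatives of $T$ are Hilbert-Schmidt. The case $T=\phi$ is (\ref{weitz}).

\medskip\noindent{\it Proof of (T2).} Summing the exponential series gives
\[
\nabla e^{itT}=i\int_0^te^{isT}(\nabla T)\,e^{i(t-s)T}\,ds\,,
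\]
so $\|\nabla e^{itT}\|\le|t|\,\|\nabla T\|$. We may take $f$ to have compact support, and the claims about $f(T)$ follow by Fourier transformation. A nonzero eigenvalue of $T$ is isolated and has finite multiplicity. Its projection is of the form $f(T)$, and it maps the dense domain onto the whole eigenspace. The eigenspace therefore lies in the domain.

\medskip\noindent{\it Proof of (T3).} Under $\phi\to\phi+\psi$, (\ref{weitz2}) shows that $\|\alpha\|^2-\|\beta\|^2$ changes by $2\re\la\psi,b\phi\ra+\la\psi,b\psi\ra$. This cancels the change of $\tr bw$.

For $K\to K+a$ we assume only that $a$ is Hilbert-Schmidt and that the new pair is a configuration, with magnetic field $b'$. This holds in particular for $a\in W$. For self-adjoint elementary $S$, the definitions of $b$ and $b'$ give
\[
\tr S(b'-b)=2\re\la\nabla S,a\ra-\tr S[a,a^\dagger]\,.
\]
By (T1) this extends to $S=w$. A direct expansion, using $\tr[a,a^\dagger]=0$, shows that $\|\alpha\|^2-\|\beta\|^2$ changes by $-2\re\la\nabla w,a\ra+\tr w[a,a^\dagger]$. The two changes cancel.

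\medskip\noindent{\it Proof of (T4).} Put $G=\phi^\dagger\phi$ and $\gamma(z)=\la z|G|z\ra$. Both $\nabla G$ and $G-G^2=\phi^\dagger w\phi$ are Hilbert-Schmidt. Since $c_z^\dagger c_z\ge1-|z\ra\la z|$, we have
\[
\|(G-\gamma)|z\ra\|\le\|(\nabla G)|z\ra\|\,.
\]
Moreover,
\[
\gamma-\gamma^2=\la z|(G-G^2)|z\ra+\|(G-\gamma)|z\ra\|^2 .
\]
For a Hilbert-Schmidt operator $T$, the function $\|T|z\ra\|$ is bounded, is square integrable and vanishes at infinity. Hence $\gamma-\gamma^2$ has these properties too. As $\gamma$ is continuous and the exterior of a disc is connected, $\gamma$ tends to a limit $\gamma_\infty\in\{0,1\}$, and $\gamma-\gamma_\infty$ is square integrable. Then
\[
\|G-\gamma_\infty\|^2=\int\frac{d^2z}{\pi}\Bigl(|\gamma-\gamma_\infty|^2+\|(G-\gamma)|z\ra\|^2\Bigr)<\infty\,.
\]
If $\gamma_\infty=0$, the identity $1=w+\phi\phi^\dagger$ on $\cG$ is compact and $\dim\cG<\infty$. Otherwise $1-G\in W$, and (T2) applies to $\ker\phi$.

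To compute $m$, let $U$ be the partial isometry in the polar decomposition of $\phi$. It equals $f(w)\phi$ for a smooth $f$ with $f(0)=1$, so $U-\phi\in W$. We may therefore replace $\phi$ by $U$. The difference
\[
K-UcU^\dagger=K(1-UU^\dagger)+(\nabla U)U^\dagger
\]
is Hilbert-Schmidt. With $\Pi=1-U^\dagger U$, the pair $(UcU^\dagger,U)$ has
\[
\alpha=-Uc\,\Pi\,,\quad\beta=-Uc^\dagger\Pi\,,\quad w=1-UU^\dagger,\quad
b=w+U(c\,\Pi c^\dagger-c^\dagger\Pi c)U^\dagger .
\]
All of these have finite rank. The pair is thus a configuration, and by the proof of (T3) it has the same $m$. Finally $\tr bw=\dim\ker\phi^\dagger$, and
\[
\|\alpha\|^2-\|\beta\|^2=\|c\,\Pi\|^2-\|c^\dagger\Pi\|^2=-\dim\ker\phi\,.
\]

\section{Symmetric antivortices}

Rotationally symmetric anti-self-dual solutions were obtained by expansion in Ref.~\cite{jmw} and from a recurrence relation in Ref.~\cite{lms}. For completeness we give an existence proof for all $\tau>0$ and $M\ge1$.

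Let $\cG$ have orthonormal basis $e_n$, $n\ge M$, and take
\[
\phi=\sum_{n\ge M}\sqrt{x_n}\,|e_n\ra\la n|\,,\qquad Ke_n=\kappa_ne_{n-1}\,,\qquad
\kappa_n=\sqrt{n\,x_{n-1}/x_n}\,,
\]
with $x_{M-1}=0$ and $x_n>0$ for $n\ge M$. Then $\alpha=0$, and $q=0$ becomes
\begin{equation}
F_n(x)\equiv(n+1)\frac{x_n}{x_{n+1}}-n\,\frac{x_{n-1}}{x_n}+\tau x_n-1-\tau=0\qquad(n\ge M).
\label{rec}
\end{equation}
The function $F_n$ increases strictly with $x_n$, from negative values to $+\infty$. It decreases with $x_{n\pm1}$.

The constant sequence $x_n=1$ has $F_n\ge0$. For a lower barrier put
\[
\rho_j=\min\{j,\ (1+\tau/2)(j-M)\}\,,\qquad x_n^{(0)}=\frac12\prod_{j>n}\frac{\rho_j}{j}\,.
\]
Only finitely many factors differ from one, so $x_n^{(0)}$ is bounded below by a positive constant for $n\ge M$. Also
\[
F_n(x^{(0)})=\rho_{n+1}-\rho_n+\tau x_n^{(0)}-1-\tau\le0\,.
\]
Define $x_n^{(i+1)}$ by solving $F_n=0$ with the neighbours fixed at $x^{(i)}_{n\pm1}$. By monotonicity, $x^{(i)}_n\le x^{(i+1)}_n\le1$. The limit as $i\to\infty$ solves (\ref{rec}) and satisfies $x_n^{(0)}\le x_n\le1$.

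It remains to check that the energy is finite. The numbers $\delta_n=\kappa_n^2-n$ obey $\delta_M=-M$ and $\delta_{n+1}-\delta_n=\tau(1-x_n)\ge0$. The products
\[
\prod_{j=M+1}^n\Bigl(1+\frac{\delta_j}{j}\Bigr)=\frac{x_M}{x_n}
\]
are bounded above and away from zero. As in the appendix of Ref.~\cite{blp}, this forces the limit of $\delta_n$ to be zero. Hence $-M\le\delta_n\le0$ and $\sum_n|\delta_n|/n<\infty$. In particular $K$ and $K^\dagger$ have the same domain, and
\[
\|w\|^2\le\sum_n(1-x_n)=\frac M\tau\,,\qquad
\|\beta\|^2=\sum_n\frac{x_n\delta_n^2}{n}<\infty\,.
\]
Since $b=-\tau w$, this is an anti-self-dual solution of finite energy, with $m=-M$.

\end{document}
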